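\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title[Split fibres and Wasserman's conjecture]
{Split Fibres of a Quadratic and a Conditional Disproof of Wasserman's Conjecture}
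\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wasserman conjectured in 1997 that, for every $k\ge2$, any $k$
multinomial coefficients $N!/(n_1!\cdots n_k!)$ with the same $N$ and
with all $n_j\ge1$ have a common divisor greater than $1$. Assuming
Schinzel's Hypothesis~H, we show that this fails for every $k\ge6$ and
infinitely many $N$. Unconditionally, we show that for $k=3$ and large
$N$, one of the three coefficients in any counterexample must be
$N(N-1)$. The counterexamples come from a quadratic polynomial with
three split fibres. It allows two multinomial coefficients to avoid
the large prime factors of three of the numbers $N,N-1,\ldots,N-k+2$.
The coefficient saved in this way is used to avoid the small primes.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Szekeres proved in 1978 that two interior entries in the
same row of Pascal's triangle are never coprime \cite{ErdosSzekeres}.
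By a \emph{decomposition} of $N$ we mean a tuple
$\bn=(n_1,\ldots,n_k)$ of positive integers with sum $N$. The integer
\[
 M(\bn)=\frac{N!}{n_1!\cdots n_k!}
\]
is called a \emph{proper $k$-nomial coefficient of weight $N$}. In 1997
Wasserman proposed the following extension of the Erd\H{o}s--Szekeres
theorem: for each $k\ge2$, any $k$ proper $k$-nomial coefficients of
equal weight have a common divisor greater than $1$. The conjecture
appears in Guy's problem book \cite[p.~131]{Guy} and is the main subject
of a paper of Bergman \cite{Bergman}.

We show that it is incompatible with a standard conjecture on prime
values of polynomials. This falls short of an unconditional disproof,
and we do not exhibit a numerical counterexample. We also eliminate,
unconditionally and for all large weights, one of the two cases into
which Bergman divides the problem for $k=3$.

\subsection{Main results}

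Call a finite family of nonconstant polynomials in $\Z[y]$
\emph{admissible} if its members are irreducible over $\Q$ and have
positive leading coefficients, and no prime divides their product at
every integer $y$. Schinzel's Hypothesis~H \cite{SchinzelSierpinski}
asserts that the members of an admissible family are simultaneously
prime at infinitely many positive integers.

\begin{theorem}[Conditional disproof]\label{thm:main}
Assume Hypothesis~H. For every $k\ge6$ there are infinitely many $N$
for which some $k$ proper $k$-nomial coefficients of weight $N$ have
greatest common divisor $1$.
\end{theorem}

For trinomial coefficients, an elementary divisibility argument leaves
only one possible shape of counterexample.

\begin{theorem}[Trinomial reduction]\label{thm:three}
There is an effectively computable $N_0$ with the following property.
If $N\ge N_0$ and three proper trinomial coefficients of weight $N$ have
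greatest common divisor $1$, then one of the three decompositions is
$(N-2,1,1)$, up to order.
\end{theorem}

Theorem~\ref{thm:main} also has a group-theoretic form.

\begin{corollary}[Young subgroups]\label{cor:young}
Assume Hypothesis~H and let $k\ge6$. For infinitely many $N$, the
symmetric group $S_N$ has $k$ Young subgroups, each with $k$ orbits,
such that every Sylow subgroup of $S_N$ has a conjugate contained in one
of them.
\end{corollary}

\subsection{Algebraic input and plan of the proof}

Hypothesis~H is applied only once, to the polynomials in the following
unconditional theorem.

\begin{theorem}[Reduction to prime values]\label{thm:family}
Let $k\ge6$. There exist an admissible family of six linear and $k-4$
quadratic polynomials, an integer-valued quadratic polynomial $N(y)$
with positive leading coefficient, and a number $y_0$ with the following
property. If $y\ge y_0$ is an integer at which all $k+2$ members of the
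family are prime, then some $k$ proper $k$-nomial coefficients of weight
$N(y)$ have greatest common divisor $1$.
\end{theorem}

Following Bergman, we call $\bn$ \emph{$p$-acceptable} if
$p\nmid M(\bn)$. We need $k$ decompositions such that every prime is
acceptable for at least one of them. The decomposition
$(N-k+1,1,\ldots,1)$ serves all primes that do not divide
\begin{equation}\label{eq:falling}
 N(N-1)\cdots(N-k+2).
\end{equation}
If each factor $N-s$ is a suitable constant times a prime, these primes
can be served by one decomposition each. All $k$ decompositions are
then spent, and the small primes remain. The proof has three parts.
\begin{enumerate}
\item We take $N=F(x)$, where $F$ is a quadratic such that $F$,
$F-(k-3)$ and $F-(k-2)$ all split over $\Q$. Lagrange interpolation
gives two decompositions, each of which has no carry from the units
digit at three of the six resulting primes.
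\item At these six primes $N$ has at most three digits. We prevent a
carry from the middle digit by placing an auxiliary prime in each
linear factor.
\item One decomposition is now free. Congruences on $x$ force a long
block of maximal digits in $N$ at every small prime, and the free
decomposition is fitted inside these blocks.
\end{enumerate}
The number of decompositions used is
\[
 \underbrace{1}_{\text{primes outside \eqref{eq:falling}}}
 +\underbrace{2}_{\text{split factors}}
 +\underbrace{k-4}_{\text{other factors}}
 +\underbrace{1}_{\text{small primes}}=k.
\]

\subsection{Relation to previous work}

The closest earlier results are those of Bergman
\cite[\S\S5--7]{Bergman}, and they support the conjecture. For $k=3$ he
observes that a counterexample must contain a decomposition
$(N-i-j,i,j)$ with $i+j$ small. He proves that $N\ge1726$ if $i=j=1$,
excludes the range $2<i+j<11$, and shows that $N\ge785$ in all cases.
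His general estimates use only the primes dividing $N(N-1)(N-2)$, and he
asks whether the primes dividing $N-3,N-4,\ldots$ can be exploited too.
Lemma~\ref{lem:product} does this. Its case $L=3$ is essentially his
comparison of $N^3(N-1)^2(N-2)$ with the product of the parts. The use
of a prime just below $N$ is also his.

The carry criterion is Kummer's \cite{Kummer}. Forcing base-$p$ digits
to equal $p-1$ by a congruence is a familiar way to control small
primes. It was used recently for binomial coefficients by Alexeev,
Putterman, Sawhney, Sellke and Valiant \cite[\S2]{APSSV}, and for
products of factorials by Li \cite[\S5]{Li}. We know of no earlier
counterexample to Wasserman's conjecture, conditional or otherwise.

\subsection{Conventions and organization}

We write $\nu_p$ for the $p$-adic valuation, $[n]_q$ for the least
nonnegative residue of $n$ modulo $q$, and $\{\theta\}$ for the
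fractional part of $\theta$. A \emph{power of $p$} has positive
exponent. A \emph{ball} in $\Z_p$ is a residue class modulo a power of
$p$.

Section~\ref{sec:notation} lists the notation.
Section~\ref{sec:carries} contains the carry identities and the proof of
Theorem~\ref{thm:three}. The quadratic is constructed in
Section~\ref{sec:quadratic}, and Section~\ref{sec:digits} supplies the
digit lemmas. Theorems~\ref{thm:family} and~\ref{thm:main} are proved in
Section~\ref{sec:proof}. Section~\ref{sec:further} proves
Corollary~\ref{cor:young} and states the remaining questions. The
appendix records the order of the choices.

\section{Notation and dependence of constants}\label{sec:notation}

From Section~\ref{sec:quadratic} onward, $k\ge6$ is fixed and we use the
following symbols.
\begin{center}
\small
\begin{tabular}{@{}p{0.2\textwidth}p{0.7\textwidth}@{}}
\toprule
Symbol & Meaning \\
\midrule
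$t_1,\ t_2=\tau$ & the integers $k-2$ and $k-3$ \\
$F$ & the quadratic whose values are the weights $N$ \\
$U_j,\ V_j$ & the two part sizes in the $j$th quadratic decomposition \\
$D_j^-,\ D_j^+$ & the denominators of $U_j$ and $V_j$ \\
$\Xi_j$ & the three interpolation nodes of $U_j$ and $V_j$ \\
$\cF$ & the monic irreducible factors of $F(F-1)\cdots(F-k+2)$ \\
$S_0\subset S$ & finite sets of primes at which congruences are imposed on $x$ \\
$c_f,\ P_f$ & the part of $f(x)$ supported on $S$, and its cofactor \\
\bottomrule
\end{tabular}
\end{center}
All of these objects are fixed before $y$ tends to infinity, so a
threshold for $y$ may depend on any of them. The constants in the proof
of Theorem~\ref{thm:three} are absolute.

\section{Carries, binomial products, and the trinomial reduction}
\label{sec:carries}

We first put Kummer's theorem in the form that we use.

\begin{lemma}[Carry criterion]\label{lem:kummer}
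For a decomposition $\bn$ of $N$ and a prime $p$,
\begin{equation}\label{eq:kummer}
 \nu_p(M(\bn))=\sum_q\Bigl\lfloor\sum_j\{n_j/q\}\Bigr\rfloor,
\end{equation}
where $q$ runs over the powers of $p$. Thus $\bn$ is $p$-acceptable if
and only if $\sum_j[n_j]_q<q$ for all such $q$, and in that case
$\sum_j[n_j]_q=[N]_q$. Merging two parts preserves $p$-acceptability.
\end{lemma}

\begin{proof}
Legendre's formula gives
$\nu_p(M(\bn))=\sum_q(\floor{N/q}-\sum_j\floor{n_j/q})$, which is
\eqref{eq:kummer}. The last assertion follows from
$[n+n']_q\le[n]_q+[n']_q$.
\end{proof}

For integers $0\le s\le n$, put
\[
 H(n,s)=\prod_{r=1}^s\binom nr.
\]

\begin{lemma}[Binomial products]\label{lem:product}
Let $\bn$ be a $p$-acceptable decomposition of $N$. Let
$0\le s_j\le n_j$ be integers with sum $L$. Then
\[
 \nu_p(H(N,L))\le\sum_j\nu_p(H(n_j,s_j)).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kummer}, $\nu_p\binom nr$ is the number of powers $q$ of
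$p$ with $[r]_q>[n]_q$. For $0\le u<q$ define
\[
 \kappa_q(s,u)=\#\{1\le r\le s:[r]_q\le u\}
 =\floor{s/q}(u+1)+\min([s]_q,u).
\]
Then $\nu_p(H(n,s))=\sum_q\bigl(s-\kappa_q(s,[n]_q)\bigr)$.

Fix $q$, and put $u_j=[n_j]_q$ and $u=[N]_q=\sum_ju_j$. It is enough to
show that $\sum_j\kappa_q(s_j,u_j)\le\kappa_q(L,u)$. With
$K=\sum_j\floor{s_j/q}$ and $R=\sum_j[s_j]_q$, we have
\[
 \sum_j\kappa_q(s_j,u_j)\le K(u+1)+\min(R,u).
\]
If $R<q$, the right side equals $\kappa_q(L,u)$. If $R\ge q$, it is
less than $(K+1)(u+1)\le\kappa_q(L,u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take three decompositions of $N$ into three parts such that every prime
is acceptable for one of them. Define the \emph{tail} of a
decomposition to be $N$ minus its largest part, and let $i$ be the least
of the three tails. We assume $i\ge3$ and obtain a contradiction for
large $N$.

Let $p$ be the largest prime not exceeding $N$. By
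Lemma~\ref{lem:kummer}, a $p$-acceptable decomposition has a part of
size at least $p$. Hence $i\le N-p$, and the prime number theorem shows,
effectively, that $N/i\to\infty$. Note also that each of the three
decompositions has two parts of size at least $i/2$.

An \emph{allocation} of $L$ to $\bn$ is a choice of integers
$0\le s_j\le n_j$ with sum $L$. Its \emph{cost} is
$\prod_jH(n_j,s_j)$. If $L$ is allocated to each of the three
decompositions, Lemma~\ref{lem:product} shows that
\begin{equation}\label{eq:costs}
 H(N,L)\ \text{divides the product of the three costs}.
\end{equation}
Let $\beta_1\le\beta_2\le\beta_3$ be the smallest parts of the three
decompositions. Allocating $L=1$ to these parts gives
$N\le\beta_1\beta_2\beta_3$.

\smallskip
\noindent\emph{Choice of $L$.}
We choose $3\le L\le i$ and label the decompositions
$\mathbf a,\mathbf b,\mathbf c$ so that $\mathbf a$ has an allocation of
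cost at most $2^{L^2}$ and every part of $\mathbf b$ is at least $L$.
We use the bound $H(s,s)\le2^{s^2}$.

If $\beta_3\ge i$, take $L=i$. Let $\mathbf b$ be the decomposition
with smallest part $\beta_3$, and let $\mathbf a$ be one with tail $i$.
These are different decompositions. Allocate $s_j=a_j$ to the two
smaller parts of $\mathbf a$.

If $\beta_3<i$, take $L=\beta_2$. Let $\mathbf a$ and $\mathbf b$
correspond to $\beta_2$ and $\beta_3$, and allocate all of $L$ to the
smallest part of $\mathbf a$. In this case
$L^2\ge\beta_1\beta_2>N/i$, so $L\ge5$ for large $N$.

\smallskip
\noindent\emph{Comparison of sizes.}
Put $\rho=N/L$, so that $\rho\to\infty$. For $1\le r\le L$ we have
$\rho^r\le\binom Nr\le\rho^rL^r/r!\le\rho^re^L$. Therefore
\[
 H(N,L)\ge\rho^{L(L+1)/2},
 \qquad
 H(n,s)\le\rho^{s(s+1)/2}e^{Ls}
 \quad(n\le N,\ s\le\min(n,L)).
\]
Suppose that all parts of a decomposition are at least $L/3$. Then we
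may allocate $L$ in three nearly equal shares, and
$\sum s_j^2\le(L^2+2)/3$. The cost is at most
\[
 \rho^{(L^2+2)/6+L/2}e^{L^2}.
\]
This applies to $\mathbf b$. If it does not apply to $\mathbf c$,
allocate $1$ to the smallest part of $\mathbf c$, which is less than
$L$. Divide $L-1$ nearly equally between the other two parts, which are
at least $L/2$. The cost is then at most $\rho^{L^2/4}e^{L^2}$.

Now \eqref{eq:costs} gives $\rho^\gamma\le e^{3L^2}$, where
\[
 \gamma=
 \begin{cases}
 (L-4)(L+1)/6&\text{if all parts of $\mathbf c$ are at least $L/3$},\\
 (L^2-4)/12&\text{otherwise}.
 \end{cases}
\]
We have $\gamma\ge L^2/25$ in the first case if $L\ge5$, and in the
second case for every $L\ge3$. This forces $\rho\le e^{75}$, which is
false for large $N$.

\smallskip
\noindent\emph{The cases $L=3$ and $L=4$.}
It remains to treat $L=i\in\{3,4\}$, with all parts of $\mathbf b$ and
$\mathbf c$ at least $L/3$.

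For $L=3$ the cost of $\mathbf a$ is $2$. Allocating $(1,1,1)$ to
$\mathbf b$ and to $\mathbf c$ costs at most $N^3/27$ each. Since
$H(N,3)\sim N^6/12$ and $1/12>2/27^2$, this contradicts
\eqref{eq:costs}.

For $L=4$ the cost of $\mathbf a$ is at most $9$. In each of
$\mathbf b$ and $\mathbf c$, allocate $2$ to the smallest part and $1$
to each other part. Each cost is at most
$(N^3/27)(N/3)^2/2=N^5/486$. Since $H(N,4)\sim N^{10}/288$ and
$1/288>9/486^2$, this also contradicts \eqref{eq:costs}.
\end{proof}

\section{A quadratic with three split fibres}\label{sec:quadratic}

Put $t_1=k-2$ and $t_2=\tau=k-3$. For an integer $m>2\tau$, define the
positive integers
\[
 A=m^2-2\tau m-\tau,\quad
 B_1=m^2+2m-\tau,\quad
 B_2=m^2+\tau,\quad
 \lambda=4m(m+1)(m-\tau).
\]
Set $A_1=A$ and $A_2=-A$. Direct calculation gives
\begin{equation}\label{eq:differences}
\begin{aligned}
 B_1-A_1&=2t_1m,&\qquad B_1+A_1&=2(m+1)(m-\tau),\\
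 B_2-A_2&=2m(m-\tau),& B_2+A_2&=2t_2(m+1).
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{eq:conic}
 B_j^2-A^2=t_j\lambda\quad(j=1,2),
 \qquad
 A^2=t_1B_2^2-t_2B_1^2,
\end{equation}
and $0<A<B_2<B_1$. Let $D_j^\pm=2B_j(B_j\pm A_j)$, which are positive
integers, and define
\[
 F(x)=\frac{x^2-A^2}{\lambda},\qquad
 U_j(x)=\frac{(x-A_j)(x+B_j)}{D_j^-},\qquad
 V_j(x)=\frac{(x-A_j)(x-B_j)}{D_j^+}.
\]
The two sets $\Xi_j=\{A_j,B_j,-B_j\}$ partition
$\Xi=\{\pm A,\pm B_1,\pm B_2\}$.

\begin{lemma}[Split fibres and interpolation]\label{lem:split}
The following statements hold.
\begin{enumerate}
\item $\lambda(F(x)-t_j)=(x-B_j)(x+B_j)$.
\item At $x=A_j,B_j,-B_j$, the pair $(U_j,V_j)$ takes the values
$(0,0)$, $(1,0)$, $(0,1)$, respectively. Moreover,
\begin{equation}\label{eq:sum}
 t_jU_j+t_jV_j=F.
\end{equation}
\item If $m$ is sufficiently large in terms of $k$, then $F-s$ is
irreducible over $\Q$ for $1\le s\le k-4$.
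\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:conic}. The values in (ii) follow by
substitution. The two sides of \eqref{eq:sum} are quadratics that agree
on $\Xi_j$, so they are equal.

For (iii), write $\lambda(F(x)-s)=x^2-\Delta_s$, where
$\Delta_s=A^2+s\lambda$. With $h=2s(t_1-s)-\tau$, expansion gives
\[
 \Delta_s=\bigl(m^2-2(\tau-s)m+h\bigr)^2
 +8s(\tau-s)(t_1-s)m+\tau^2-h^2.
\]
For $1\le s\le\tau-1$, the coefficient $8s(\tau-s)(t_1-s)$ is positive.
Hence $\Delta_s$ lies strictly between two consecutive squares when $m$
is large.
\end{proof}

For example, take $k=6$, $m=7$ and $x=4z$. Then
\[
 F=\frac{z^2-1}{56},\qquad
 F-3=\frac{z^2-13^2}{56},\qquad
 F-4=\frac{z^2-15^2}{56},
\]
and \eqref{eq:sum} with $j=1$ reads
\[
 F=4\cdot\frac{(z-1)(z+15)}{420}+4\cdot\frac{(z-1)(z-15)}{480}.
\]

We need all four of $U_1,V_1,U_2,V_2$ to be integers at the same $x$.
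The next lemma shows that no prime obstructs this.

\begin{lemma}[Local integrality]\label{lem:local}
The following statements hold.
\begin{enumerate}
\item For every prime $p$ there is a sign $\eps_p$ such that
$U_1,V_1,U_2,V_2$ all take values in $\Z_p$ at $x=\eps_pA$.
\item Let $\ell>k$ be a prime dividing $m(m+1)$. Then
$\ell\nmid2AB_1B_2$, and either sign may be taken for $\eps_\ell$.
\item For such $\ell$ and for $j=1,2$: if $\ell\mid m$, then
$\ell\mid D_j^-$ and $\ell\nmid D_j^+$; if $\ell\mid m+1$, then
$\ell\mid D_j^+$ and $\ell\nmid D_j^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $(U_1,V_1,U_2,V_2)$ at $x=A$ and at $x=-A$ are,
respectively,
\[
 (0,\,0,\,A/B_2,\,-A/B_2)
 \qquad\text{and}\qquad
 (-A/B_1,\,A/B_1,\,0,\,0).
\]
The second identity in \eqref{eq:conic} gives
$\nu_p(A)\ge\min(\nu_p(B_1),\nu_p(B_2))$. This proves (i).

Modulo $\ell$, the triple $(A,B_1,B_2)$ is $(-\tau,-\tau,\tau)$ if
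$\ell\mid m$, and it is $(t_1,-t_1,t_1)$ if $\ell\mid m+1$. This proves
(ii). In these two cases $m-\tau$ is congruent to $-\tau$ and to
$-t_1$, so it is prime to $\ell$. Part (iii) now follows from
\eqref{eq:differences}.
\end{proof}

\section{Digit control at large and small primes}\label{sec:digits}

Whenever $U_j(x)$ and $V_j(x)$ are positive integers, let
$\mathbf q_j(x)$ be the decomposition of $F(x)$ consisting of $t_j$
copies of each. It has $2t_j\ge2(k-3)\ge k$ parts. This is where the
assumption $k\ge6$ is needed.

\begin{lemma}[The middle digit]\label{lem:middle}
Fix $j\in\{1,2\}$, a node $\xi\in\Xi_j$, and a positive integer $c$ such
that
\begin{equation}\label{eq:middle}
 0<\left\{\frac{c^2}{D_j^-}\right\}<\frac1{2k},
 \qquad
 0<\left\{\frac{c^2}{D_j^+}\right\}<\frac1{2k}.
\end{equation}
Let $P$ be a sufficiently large prime, put $x=\xi+cP$, and suppose that
$U_j(x)$ and $V_j(x)$ are integers. Then they are positive, and
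$\mathbf q_j(x)$ is $P$-acceptable.
\end{lemma}

\begin{proof}
Positivity holds because $U_j$ and $V_j$ have positive leading
coefficients. We check the criterion of Lemma~\ref{lem:kummer} for each
power $q$ of $P$.

Let $q=P$. Since $P\nmid D_j^-D_j^+$ for large $P$, we have
$U_j(x)\equiv U_j(\xi)$ and $V_j(x)\equiv V_j(\xi)$ modulo $P$. By
Lemma~\ref{lem:split}(ii), the residues of the parts sum to at most
$t_j<P$.

Let $q=P^2$. As $P\to\infty$,
\[
 \frac{U_j(x)}{P^2}\longrightarrow\frac{c^2}{D_j^-},
 \qquad
 \frac{V_j(x)}{P^2}\longrightarrow\frac{c^2}{D_j^+}.
\]
The inequalities in \eqref{eq:middle} are strict. Hence, for large $P$,
each part has residue less than $P^2/(2k)$. There are $2t_j<2k$ parts,
so the residues sum to less than $P^2$.

If $q\ge P^3$, the residues sum to at most $F(x)$, which is less than
$P^3$ for large $P$.
\end{proof}

We shall arrange \eqref{eq:middle} by multiplying $c$ by a suitable
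prime. The following lemma provides the required residue classes.

\begin{lemma}[Unit squares in short arcs]\label{lem:squares}
There is $\ell_0(k)>k$ with the following property. Let
$\ell\ge\ell_0(k)$ be prime, let $e\ge1$, and let $u$ be an integer
prime to $\ell$. Then every open arc of length $1/(2k)$ in $\R/\Z$
contains $uz^2/\ell^e$ for some integer $z$ prime to $\ell$.
\end{lemma}

\begin{proof}
For large $\ell$, the arc contains $n/\ell^e$ for all $n$ in some run of
$R=\lceil\ell/(4k)\rceil$ consecutive integers. At most one of these is
divisible by $\ell$. Let $\chi$ be the Legendre symbol modulo $\ell$.
If no $n$ in the run had $\chi(n)=\chi(u)$, the sum of $\chi$ over the
run would have absolute value at least $R-1$. The P\'olya--Vinogradov
inequality \cite[Chapter~23]{Davenport} bounds this sum by
$O(\sqrt\ell\log\ell)$, a contradiction for large $\ell$. So
$\chi(n)=\chi(u)$ for some $n$ in the run. Hensel's lemma then gives a
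unit $z$ with $uz^2\equiv n\pmod{\ell^e}$.
\end{proof}

The last lemma lets one decomposition serve any fixed finite set of
primes.

\begin{lemma}[A block of maximal digits]\label{lem:block}
Let $S$ be a nonempty finite set of primes. For each $p\in S$, let
$\cB_p\subset\Z_p$ be a ball with $F(\cB_p)\subset\Z_p$. Then there are
balls $\cB_p'\subset\cB_p$ and positive integers $w_1,\ldots,w_{k-1}$,
with sum $w$, such that the following holds. If an integer $x$ lies in
every $\cB_p'$ and $F(x)$ is an integer greater than $w$, then
\[
 (w_1,\ldots,w_{k-1},F(x)-w)
\]
is $p$-acceptable for every $p\in S$.
\end{lemma}

\begin{proof}
Choose $x_p\in\cB_p$ with $x_p\ne0$, so that $F'(x_p)\ne0$. By the
$p$-adic inverse function theorem, there is an integer $E\ge1$ such that
\begin{equation}\label{eq:open}
 F(x_p)+p^E\Z_p\subset F(\cB_p)\qquad(p\in S).
\end{equation}
Put $Q=\prod_{p\in S}p$, and choose an integer $K$ with $2^K>Q$. Define
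\[
 e_h=EK^{h-1}\quad(1\le h\le k),
 \qquad
 w_h=Q^{e_h}\quad(1\le h\le k-1).
\]
For $p\in S$ we have $p^{e_h}\mid w_h$ and $w_h<p^{e_{h+1}}$. Thus the
nonzero base-$p$ digits of $w_h$ lie in the positions $[e_h,e_{h+1})$.
These ranges are disjoint and contained in $[E,e_k)$.

By \eqref{eq:open}, there is a point of $\cB_p$ at which $F$ has digit
$p-1$ in every position in $[E,e_k)$. By continuity, the same is true on
a ball $\cB_p'\subset\cB_p$. For $x$ as in the statement, each base-$p$
digit of $w$ is then at most the corresponding digit of $F(x)$. Hence
the displayed parts add without carries in base $p$.
\end{proof}

\section{Proof of the conditional disproof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
We first construct an arithmetic progression for $x$, and then write
down the $k$ decompositions of $F(x)$.

\smallskip
\noindent\emph{The quadratic.}
Choose distinct primes $\ell_1,\ell_2,\ell_3,\ell_4\ge\ell_0(k)$. Choose
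$m$ with
\[
 \ell_1\ell_2\mid m,\qquad \ell_3\ell_4\mid m+1,
\]
and large enough for Lemma~\ref{lem:split}(iii). Put
\[
 f_\xi(x)=x-\xi\quad(\xi\in\Xi),
 \qquad
 g_s(x)=x^2-\Delta_s\quad(1\le s\le k-4).
\]
These $k+2$ monic irreducible polynomials in $\Z[x]$ form the set $\cF$,
and
\begin{equation}\label{eq:factorization}
 \lambda^{k-1}\prod_{s=0}^{k-2}(F(x)-s)=\prod_{f\in\cF}f(x).
\end{equation}

Let $S_0$ consist of the primes up to $2k$ and the primes dividing
$AB_1B_2\lambda$. It contains $\ell_1,\ldots,\ell_4$. By
\eqref{eq:differences}, it also contains every prime dividing any
$D_j^\pm$. We note that
\begin{equation}\label{eq:separate}
 \text{if $p\notin S_0$ and $x\in\Z_p$, then $p\mid f(x)$ for at most one
 $f\in\cF$.}
\end{equation}
Indeed, for distinct $s,s'\in[0,k-2]$, the numbers $\lambda(F(x)-s)$ and
$\lambda(F(x)-s')$ differ by the unit $\lambda(s'-s)$. The two factors
of a split fibre differ by one of the units $2A$, $2B_1$, $2B_2$.

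\smallskip
\noindent\emph{Congruences at the primes of $S_0$.}
For $p\in S_0$ choose $\eps_p$ as in Lemma~\ref{lem:local}, taking
\[
 \eps_{\ell_1}=\eps_{\ell_3}=1,
 \qquad
 \eps_{\ell_2}=\eps_{\ell_4}=-1.
\]
The polynomials $U_1,V_1,U_2,V_2$ take values in $\Z_p$ on a
neighbourhood of $\eps_pA$. Every such neighbourhood contains a point
at which no member of $\cF$ vanishes. We can therefore choose a ball
\[
 \cB_p\subset\eps_pA+p\Z_p
\]
on which $U_1,V_1,U_2,V_2$ take values in $\Z_p$, and on which
$\nu_p(f(x))$ has a constant finite value $v_{p,f}$ for each
$f\in\cF$. For $\xi\in\Xi$, put
\[
 b_\xi=\prod_{p\in S_0}p^{v_{p,f_\xi}}.
\]

\smallskip
\noindent\emph{Auxiliary primes for the linear factors.}
Fix $j$ and $\xi\in\Xi_j$. We claim that there are
$\ell\in\{\ell_1,\ell_2\}$ and $\ell'\in\{\ell_3,\ell_4\}$ that do not
divide $b_\xi$.

By \eqref{eq:differences}, $B_j\equiv A_j\pmod m$. So there is a single
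sign $\sigma$ with $\xi\equiv\sigma A\pmod m$. Take
$\ell\in\{\ell_1,\ell_2\}$ with $\eps_\ell=-\sigma$. On $\cB_\ell$ we
have $x-\xi\equiv-2\sigma A\not\equiv0\pmod\ell$, so $\ell\nmid b_\xi$.
The congruence $B_j\equiv-A_j\pmod{m+1}$ gives $\ell'$ in the same way.

By Lemma~\ref{lem:local}(iii), we can write
\[
 D_j^-=\ell^eG,\qquad D_j^+=(\ell')^{e'}G',
\]
where $e,e'\ge1$ and $GG'$ is prime to $\ell\ell'$. Partial fractions
give
\[
 \frac{b_\xi^2}{D_j^-}=\frac u{\ell^e}+\frac vG,
 \qquad
 \frac{b_\xi^2}{D_j^+}=\frac{u'}{(\ell')^{e'}}+\frac{v'}{G'},
\]
with integers $u,v,u',v'$ such that $\ell\nmid u$ and $\ell'\nmid u'$.
Lemma~\ref{lem:squares} supplies $z$ prime to $\ell$ and $z'$ prime to
$\ell'$ for which both
\[
 \frac{uz^2}{\ell^e}+\frac vG
 \qquad\text{and}\qquad
 \frac{u'(z')^2}{(\ell')^{e'}}+\frac{v'}{G'}
\]
have fractional part in $(0,1/(2k))$. By the Chinese remainder theorem
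and Dirichlet's theorem, there is a prime $r_\xi\notin S_0$ with
\[
 r_\xi\equiv z\pmod{\ell^e},\qquad
 r_\xi\equiv z'\pmod{(\ell')^{e'}},\qquad
 r_\xi\equiv1\pmod{GG'}.
\]
Then $c=b_\xi r_\xi$ satisfies \eqref{eq:middle}. We take the six
primes $r_\xi$ to be distinct. For $p=r_\xi$ we set
$\cB_p=\xi+p+p^2\Z_p$. On this ball $\nu_p(f_\xi(x))=1$, and all other
members of $\cF$ take unit values by \eqref{eq:separate}.

\smallskip
\noindent\emph{Auxiliary primes for the quadratic factors.}
Infinitely many primes divide values of $g_s$. For each
$1\le s\le k-4$, choose such a prime $r_s'\notin S_0$, distinct from all
primes chosen earlier. For $p=r_s'$, choose a ball $\cB_p$ on which
$\nu_p(g_s(x))$ is constant, finite and positive. Again all other
members of $\cF$ take unit values there.

Let $S$ consist of $S_0$ and all the auxiliary primes. For every
$p\in S$ and $f\in\cF$, the valuation $\nu_p(f(x))$ now has a constant
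value $v_{p,f}$ on $\cB_p$. Put $c_f=\prod_{p\in S}p^{v_{p,f}}$. By
construction,
\begin{equation}\label{eq:constants}
 c_{f_\xi}=b_\xi r_\xi,\qquad r_s'\mid c_{g_s}.
\end{equation}

\smallskip
\noindent\emph{The admissible family.}
On each $\cB_p$, the polynomials $U_j,V_j$ take values in $\Z_p$. By
\eqref{eq:sum}, so does $F$. Apply Lemma~\ref{lem:block} to obtain
balls $\cB_p'$ and integers $w_1,\ldots,w_{k-1}$. By the Chinese
remainder theorem, there are integers $x_0$ and $W\ge1$ such that
\[
 x=x_0+Wy
\]
lies in every $\cB_p'$ for all $y\in\Z$. We may take $W$ to be
divisible by every $c_f$ and to have no prime factor outside $S$.

For these $x$, the numbers $U_j(x)$ and $V_j(x)$ are integral at every
prime of $S$, and their denominators involve no other prime. So they
are integers, and hence so is
\[
 N(y)=F(x_0+Wy).
\]
Define
\[
 P_f(y)=\frac{f(x_0+Wy)}{c_f}\qquad(f\in\cF).
\]
Since $c_f$ divides both $W$ and $f(x_0)$, we have $P_f\in\Z[y]$. Each
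$P_f$ is irreducible over $\Q$ and has positive leading coefficient.
Six of them are linear and $k-4$ are quadratic.

No prime of $S$ divides any value of any $P_f$. If $p\notin S$, the
reduction of $\prod_fP_f$ modulo $p$ has degree exactly $2k-2<p$, so it
does not vanish at every residue. The family $(P_f)_{f\in\cF}$ is
therefore admissible.

\smallskip
\noindent\emph{The $k$ decompositions.}
Let $y$ be large, suppose that every $P_f(y)$ is prime, and write
$N=N(y)$. We use the following decompositions of $N$, each with exactly
$k$ parts.

\begin{enumerate}
\item The decomposition $(N-k+1,1,\ldots,1)$. Its multinomial
coefficient is \eqref{eq:falling}. By \eqref{eq:factorization}, it is
acceptable for every prime that is neither in $S$ nor equal to some
$P_f(y)$.

\item The decomposition $(w_1,\ldots,w_{k-1},N-w)$. By
Lemma~\ref{lem:block}, it is acceptable for every prime in $S$.

\item For $j=1,2$, the decomposition $\mathbf q_j(x)$, with parts merged
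until exactly $k$ remain. For $\xi\in\Xi_j$ we have
$x=\xi+c_{f_\xi}P_{f_\xi}(y)$, and $c_{f_\xi}$ satisfies
\eqref{eq:middle} by \eqref{eq:constants}. Lemmas~\ref{lem:middle}
and~\ref{lem:kummer} show that the merged decomposition is acceptable
for $P_{f_\xi}(y)$. Since $\Xi=\Xi_1\cup\Xi_2$, these two
decompositions serve all six primes $P_{f_\xi}(y)$.

\item For each $1\le s\le k-4$, one decomposition for the prime
$P=P_{g_s}(y)$. We have $N-s=dP$, where $d=c_{g_s}/\lambda$ does not
depend on $y$. Since $P$ is prime to $\lambda$, the number $d$ is an
integer. It is divisible by $r_s'$, by \eqref{eq:constants} and because
$r_s'\nmid\lambda$. Hence $d>2k$, and we may take
\[
 \bigl(\underbrace{1,\ldots,1}_{s},\
 \underbrace{P,\ldots,P}_{k-s-1},\ (d-k+s+1)P\bigr).
\]
For large $y$ we have $P>d$. In base $P$ the units digits then sum to
$s<P$, the next digits sum to $d<P$, and there are no further digits.
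So this decomposition is $P$-acceptable.
\end{enumerate}

There are $1+1+2+(k-4)=k$ decompositions, and every prime is acceptable
for at least one of them. Their multinomial coefficients therefore have
greatest common divisor $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under Hypothesis~H, the polynomials of Theorem~\ref{thm:family} are
simultaneously prime for infinitely many $y\ge y_0$. Since
$N(y)\to\infty$, these values of $y$ give infinitely many weights.
\end{proof}

\section{Consequences, comparisons, and further directions}
\label{sec:further}

\begin{proof}[Proof of Corollary~\ref{cor:young}]
The Young subgroup $S_{n_1}\times\cdots\times S_{n_k}$ has $k$ orbits
and index $M(\bn)$ in $S_N$. It contains a Sylow $p$-subgroup of $S_N$
exactly when $p\nmid M(\bn)$. Now apply Theorem~\ref{thm:main} and the
conjugacy of Sylow subgroups.
\end{proof}

The table shows how the primes are divided among the decompositions.
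\begin{center}
\small
\begin{tabular}{@{}llc@{}}
\toprule
Primes & Reason there is no carry & Decompositions \\
\midrule
not dividing \eqref{eq:falling} & $k-1$ parts equal to $1$ & $1$ \\
in $S$ & block of maximal digits & $1$ \\
from the linear factors & interpolation and Lemma~\ref{lem:middle} & $2$ \\
from the quadratic factors & $N$ has two small digits & $k-4$ \\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}[What is assumed]
To refute Wasserman's conjecture, Theorem~\ref{thm:family} needs only one
sufficiently large $y$ at which eight particular polynomials are prime,
namely those for $k=6$. The constants in our construction are large,
and we have not produced such a $y$. The Bateman--Horn conjecture
\cite{BatemanHorn} would give $\gg_kX^{1/2}/(\log X)^{k+2}$
counterexample weights $N\le X$ for each $k\ge6$ and all large $X$.
\end{remark}

\begin{question}
Can Hypothesis~H be removed, either by an explicit example or by a
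sieve? Almost primes do not suffice for the argument above, because
each of their prime factors brings further digits to control.
\end{question}

\begin{question}
Does Wasserman's conjecture hold for $k=3$, $4$ and $5$? By
Theorem~\ref{thm:three}, for $k=3$ and large $N$ this asks whether
$N(N-1)$ and any two proper trinomial coefficients of weight $N$ must
have a common factor.
\end{question}

\appendix
\section{Order of choices}\label{app:order}

In Section~\ref{sec:proof}, each of the following choices depends only
on $k$ and on the choices listed before it.
\begin{enumerate}
\item The primes $\ell_1,\ldots,\ell_4$, large enough for
Lemma~\ref{lem:squares}. The threshold in that lemma does not depend on
$e$ or $u$.
\item The integer $m$, which determines $F$, $U_j$, $V_j$, $\cF$ and
$S_0$.
\item The balls $\cB_p$ for $p\in S_0$, which determine the integers
$b_\xi$.
\item The auxiliary primes and their balls, which determine $S$ and the
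integers $c_f$.
\item The integers $w_h$ and the smaller balls $\cB_p'$. Passing to
these balls changes no $c_f$.
\item The progression $x_0+Wy$, and then the threshold $y_0$.
\end{enumerate}
Hypothesis~H is used only after all of these have been fixed.

\end{document}
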